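\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\masses}{masses}
\DeclareMathOperator{\surplus}{surplus}
\DeclareMathOperator{\Coal}{Coal}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator{\CoalFrag}{CoalFrag}

\title{A short proof of the scaling limit of dynamical percolation\\ on critical Erd\H{o}s--R\'enyi random graphs}
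\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an Erd\H{o}s--R\'enyi random graph on $n$ vertices in the critical window, and resample the state of each pair of vertices at rate $n^{-1/3}$. Rossignol proved that the rescaled components converge, as a process of measured metric spaces, to a process of simultaneous coalescence and fragmentation on the continuum random graph. We give a short proof of this theorem, with the same limit and the same topology. Small components are controlled by counting paths. Large ones are replaced by finitely many points of arbitrary spanning trees, on which the dynamics reduces to finitely many clocks. The only facts needed about the random graph are its scaling limit at a fixed time and the tightness of its maximal surplus. Pure coalescence and pure fragmentation are covered by the same argument.
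\end{abstract}

\tableofcontents

\section{Introduction}

Let $\calG(n,p)$ be the random graph on $[n]=\{1,\dots,n\}$ in which each pair is an edge with probability $p$, independently. For $p=p(\lambda,n):=n^{-1}+\lambda n^{-4/3}$, its largest components have about $n^{2/3}$ vertices and diameter about $n^{1/3}$. Addario-Berry, Broutin and Goldschmidt \cite{ABG} showed that, after rescaling, they converge to a collection $\calG_\lambda$ of random $\RR$-graphs.

Now resample each pair at rate $n^{-1/3}$. An edge then appears at rate about $n^{-4/3}$ and disappears at rate about $n^{-1/3}$. So two large components merge, and a long path breaks, after a time of order one. The main theorem of Rossignol \cite{R} identifies the scaling limit: $\calG_\lambda$ is cut according to its length measure, while pairs of points are glued according to its mass measure.

The purpose of this article is to give a simpler proof of that theorem. It rests on three observations.
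\begin{enumerate}
\item Chains of small components are short. With high probability, along every such chain, the $(j+1)$-th largest diameter is at most $2^{-j}$. This follows from a first moment bound, as does everything else we need about coalescence.
\item If graphs of bounded surplus converge, then arbitrary spanning trees of them converge along a subsequence. So we only ever have to cut trees.
\item The effect of the cuts on a finite subset of a tree is described by finitely many exponential clocks, whose rates depend continuously on the subset. So a single finite approximation handles cutting and gluing together.
\end{enumerate}

\medskip\noindent{\bf Background.}
Aldous \cite{A} described the evolution of the masses under addition of edges by the multiplicative coalescent. The surplus was incorporated in \cite{BBW}; see also \cite{CL}. For the metric structure of the increasing graph process at finitely many times, Broutin and Marckert \cite{BM} give an explicit construction. Metric coalescence is also the subject of the thesis \cite{F}, which I have not been able to consult. Exceptional times and noise sensitivity under resampling are studied in \cite{RS,LP}.

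The closest work is \cite{R}, which contains the only earlier proof of the theorem that I know. It establishes Feller-type properties for coalescence and for fragmentation separately, and then combines them. For coalescence it uses Aldous' Feller theorem, together with an analysis of the depth-first height process to bound diameters. For fragmentation it matches the cores of two nearby $\RR$-graphs, shortens their edges until the cores agree, and builds length-preserving bijections between subtrees. None of these steps is needed here, and no result of \cite{R} is used.

Several ideas are borrowed. The topology and the limit process come from \cite{R}. So does the use of two truncation levels, with a ``heart'' carrying hanging trees, and Lemma~\ref{lemm:L} is a variant of an estimate there. Path counting is a standard way to bound masses in a subcritical multiplicative coalescent; see for instance \cite{BBSW,Ra}. Graphs are viewed as trees with shortcuts in \cite{ABG,BBSW}. Poisson cuts are studied through finite subtrees in \cite{AP,EPW}, and the description of a tree by its splits goes back to Buneman \cite{B}.

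\section{Notation and Background}

\subsection{Discrete graphs and their dynamics}

A graph on $[n]$ is always equipped with its graph distance multiplied by $\theta_n:=n^{-1/3}$, and with mass $n^{-2/3}$ on each vertex. The \emph{surplus} of a connected graph is its number of edges, minus its number of vertices, plus one.

For $a,b\ge0$, the \emph{$(a,b)$-dynamics} gives each pair of vertices an opening clock of rate $an^{-4/3}$ and a closing clock of rate $bn^{-1/3}$. These are independent Poisson processes, and a ring makes the edge present or absent accordingly. \emph{Dynamical percolation} of parameter $p$ and intensity $n^{-1/3}$ is the case $(a,b)=(np,1-p)$. \emph{Discrete coalescence} is the case $(1,0)$, and \emph{discrete fragmentation} is the case $(0,1)$.

\subsection{The distance $L_{2,GHP}$}

Our distances may vanish between distinct points and may be infinite. A \emph{component} is a class of points at finite distance from each other. For spaces $(X,d,\mu)$ and $(X',d',\mu')$ with finite distances and measures, put
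\[
d_{GHP}(X,X')=\inf_{R,\pi}\Big\{\tfrac12\dis(R)\vee\pi(R^c)\vee\big(\|\pi_1-\mu\|+\|\pi_2-\mu'\|\big)\Big\}.
\]
Here $R$ is a \emph{correspondence}, that is, a measurable subset of $X\times X'$ projecting onto both factors. Its distortion $\dis(R)$ is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in R$. The finite measure $\pi$ on $X\times X'$ has marginals $\pi_1,\pi_2$, and $\|\cdot\|$ is total variation. Let $\calM$ be the set of totally bounded such spaces, modulo $d_{GHP}=0$. It is separable, and two compact measured metric spaces at distance zero are isomorphic \cite{ADH,ABGM}.

Let $\calN_2$ be the set of countable collections of elements of $\calM$ with positive, square-summable masses. A space $X$ is identified with the counting measure $\nu_X$ of its components; as in \cite{R}, components of mass zero are discarded. Write $\masses(X)$ for the non-increasing sequence of masses. For $m\ge1$, let $f_m(C)$ be the continuous function of $\mass(C)$ which is $0$ below $1/(m+1)$, is $1$ above $1/m$, and is affine in between. The distance introduced in \cite{R} is
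\[
L_{2,GHP}(X,X')=\|\masses(X)-\masses(X')\|_2\ \vee\ \sum_{m\ge1}2^{-m}\big(1\wedge\delta_{LP}(f_m\nu_X,f_m\nu_{X'})\big),
\]
where $\delta_{LP}$ is the L\'evy--Prokhorov distance between finite measures on $(\calM,d_{GHP})$.

When components carry integer marks $s$, one defines $L^{surplus}_{2,GHP}$ by replacing $d_{GHP}$ with $d_{GHP}\vee|s-s'|$. A graph or an $\RR$-graph is marked by its surplus. Convergence of processes always refers to the Skorokhod topology, with time set $[0,\infty)$.

\subsection{Cutting and gluing $\RR$-graphs}

An \emph{$\RR$-tree} is a metric space in which any two points $x,y$ are joined by a unique arc $[x,y]$, and this arc has length $d(x,y)$. An \emph{$\RR$-graph} is a compact geodesic space which is locally an $\RR$-tree. Its surplus is its number of independent cycles. Its \emph{length measure} $\ell$ is one-dimensional Hausdorff measure restricted to the interior points of arcs; this measure is $\sigma$-finite and has no atoms. See \cite{ABGM} for these notions.

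\begin{defi}\label{defi:CF}
Let $(\calG,d,\mu)$ be a countable disjoint union of measured $\RR$-graphs. Take independent Poisson sets of \emph{cuts}, with intensity $b\,\ell\otimes dt$ on $\calG\times\RR^+$, and of \emph{links}, with intensity $\frac a2\,\mu\otimes\mu\otimes dt$ on $\calG^2\times\RR^+$. The last coordinate is the birth time.

The space $\CoalFrag_{a,b}(\calG,t)$ is obtained as follows. Remove the cuts born by time $t$, and let $d'(x,y)$ be the infimum of the lengths of the remaining paths from $x$ to $y$. Then glue: the new distance is the infimum of $\sum_{j=0}^r d'(u_j,v_j)$, where $u_0=x$, $v_r=y$, and each $\{v_{j-1},u_j\}$ is a link born by time $t$. The measure is the restriction of $\mu$.
\end{defi}

For $(a,b)=(1,1)$, $(1,0)$ and $(0,1)$, these are the processes $\CoalFrag$, $\Coal_0$ and $\Frag$ of \cite{R}.

\subsection{The critical random graph at a fixed time}

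Components are listed by decreasing size, and a finite list is completed by trivial spaces of mass and diameter zero.

\begin{theo}\label{theo:static}
Let $G^n_1,G^n_2,\dots$ be the components of $\calG(n,p(\lambda,n))$.
\begin{enumerate}[(i)]
\item {\rm(\cite{A,ABG}, in the form of \cite[Theorem 4.1]{ABGM}.)} There is a random sequence $\calG_\lambda=(\calG_i)_{i\ge1}$ of measured $\RR$-graphs of positive mass, with $\sum_i(\mass(\calG_i)^2+\diam(\calG_i)^4)<\infty$, such that $(G^n_i)_i\to(\calG_i)_i$ in distribution for the distance $(\sum_i d_{GHP}(\cdot,\cdot)^4)^{1/4}$. This holds jointly with the convergence of the masses in $\ell^2$ and the coordinatewise convergence of the surpluses.
\item {\rm(\cite{LPW}.)} The sequence $(\max_i\surplus(G^n_i))_n$ is tight.
\end{enumerate}
\end{theo}

\section{Main results}

\subsection{A general result}

We first state a result for deterministic initial graphs. All its hypotheses on the graphs concern time zero.

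\begin{theo}\label{theo:general}
For $n$ in an infinite set of integers, let $G^n$ be a graph on $[n]$ with components $(G^n_i)_{i\ge1}$. Let $\calG$ be a disjoint union of measured $\RR$-graphs $(\calG_i)_{i\ge1}$ of positive mass. Assume that
\begin{enumerate}[{\rm(H1)}]
\item $d_{GHP}(G^n_i,\calG_i)\to0$ for each $i$;
\item $\sup_n\sum_{i>k}\big(\mass(G^n_i)^2+\diam(G^n_i)^4\big)\to0$ as $k\to\infty$;
\item $\sup_{n,i}\surplus(G^n_i)<\infty$.
\end{enumerate}
Let $(a_n,b_n)\to(a,b)\in[0,\infty)^2$, and let $G^n(\cdot)$ be the $(a_n,b_n)$-dynamics started from $G^n$. Then:
\begin{enumerate}[(i)]
\item $\CoalFrag_{a,b}(\calG,\cdot)$ is almost surely a c\`adl\`ag path in $(\calN_2,L_{2,GHP})$;
\item $G^n(\cdot)$ converges in distribution to $\CoalFrag_{a,b}(\calG,\cdot)$ for $L_{2,GHP}$;
\item if $a_n=0$ for all $n$, and $\surplus(G^n_i)\to\surplus(\calG_i)$ for each $i$, then (i) and (ii) hold for $L^{surplus}_{2,GHP}$.
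\end{enumerate}
\end{theo}

\subsection{Erd\H{o}s--R\'enyi random graphs}

\begin{theo}[Rossignol \cite{R}]\label{theo:ER}
Fix $\lambda\in\RR$ and start each of the following processes from $\calG(n,p(\lambda,n))$. As $n\to\infty$, in distribution:
\begin{enumerate}[(i)]
\item dynamical percolation of parameter $p(\lambda,n)$ and intensity $n^{-1/3}$ converges to $\CoalFrag(\calG_\lambda,\cdot)$ for $L_{2,GHP}$;
\item discrete coalescence converges to $\Coal_0(\calG_\lambda,\cdot)$ for $L_{2,GHP}$;
\item discrete fragmentation converges to $\Frag(\calG_\lambda,\cdot)$ for $L^{surplus}_{2,GHP}$.
\end{enumerate}
\end{theo}

Part (i) is the main theorem of \cite{R}, and (ii) and (iii) are its two other scaling limits. That paper also proves Feller-type properties for more general initial spaces, the Markov property and a time-reversal identity. We neither use nor reprove these.

\subsection{Plan of the rest of the article}

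Section~\ref{sec:tools} contains a bound on $L_{2,GHP}$, the path counting lemma, and a common description of the discrete and continuous processes. Section~\ref{sec:finite} approximates these processes by finite spaces and shows that the finite spaces converge. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminary results and tools}\label{sec:tools}

\subsection{A bound on $L_{2,GHP}$}

\begin{lemm}\label{lemm:L}
Let $X,X'\in\calN_2$. Let $C_1,\dots,C_r$ and $C'_1,\dots,C'_r$ be distinct components of $X$ and of $X'$, possibly of mass zero. Suppose that
\[
\max_j d_{GHP}(C_j,C'_j)\le\delta,\qquad \sum_j|\mass(C_j)-\mass(C'_j)|\le\delta,
\]
and that in each space the masses of the other components have $\ell^2$ norm at most $\delta$. Then $L_{2,GHP}(X,X')\le8\delta$. The same bound holds for $L^{surplus}_{2,GHP}$ if $C_j$ and $C'_j$ have equal marks for every $j$.
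\end{lemm}

\begin{proof}
Sorting does not increase $\ell^2$ distances, so the first term of $L_{2,GHP}$ is at most $\sqrt3\,\delta$. We claim that
\[
1\wedge\delta_{LP}(f_m\nu_X,f_m\nu_{X'})\le m(m+1)\delta.
\]
This is trivial if $\delta>1/(m+1)$. Otherwise $f_m$ vanishes on the unmatched components. One then passes from $f_m\nu_X$ to $f_m\nu_{X'}$ by moving each atom by at most $\delta$ and changing the weights by at most $m(m+1)\delta$ in total, which proves the claim. Finally, $\sum_m2^{-m}m(m+1)=8$.
\end{proof}

In particular $\calN_2$ is separable. The lemma also shows that it makes no difference in our theorems whether the edges of a graph are filled in with segments.

\subsection{Paths in the multiplicative coalescent}

In a multigraph, a \emph{path} repeats no vertex and a \emph{trail} repeats no edge. Loops and pairs of parallel edges count as cycles.

Fix integers $1\le k\le K$ and non-negative numbers $c$, $x_0$, $(x_i)_{i>k}$ and $(h_i)_{i>k}$. Let $H$ be a random multigraph on $\{0\}\cup\{i:i>k\}$ in which the numbers of edges between the pairs $\{i,j\}$, loops included, are independent Poisson variables of means at most $cx_ix_j$. We call $x_i$ the weight of $i$, and we set
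\[
\sigma_k=\sum_{i>k}x_i^2,\qquad \sigma_K=\sum_{i>K}x_i^2,\qquad \Delta_k=\sum_{i>k}h_i^4.
\]

\begin{lemm}\label{lemm:paths}
Let $\eps>0$. Suppose that $c\sigma_k\le1/32$, that $\Delta_k\le1$, and that $\sum_{j\ge0}(2^{-j}\wedge\Delta_k^{1/4})\le\eps$. Then, outside an event of probability at most
\begin{equation}\label{eq:error}
2(c+\eps^{-2})\sigma_k+2\Delta_k+2cx_0(cx_0+\eps^{-1})\sigma_K,
\end{equation}
the following hold.
\begin{enumerate}[{\rm({A}1)}]
\item Every cycle of $H$ passes through $0$ and has no vertex above $K$.
\item The set $W$ of vertices joined to $0$ by a path containing a vertex above $K$ has total weight at most $\eps$.
\item The squares of the total weights of the components of $H\setminus\{0\}$ sum to at most $\eps^2$.
\item Every path $\gamma$ of $H\setminus\{0\}$ satisfies $\sum_{i\in\gamma}h_i\le\eps$.
\end{enumerate}
\end{lemm}

\begin{proof}
By the formula for Poisson factorial moments, the expected number of trails with successive vertices $i_0,\dots,i_r$, where $r\ge1$, is at most
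\begin{equation}\label{eq:trail}
c^r\,x_{i_0}\,x_{i_1}^2\cdots x_{i_{r-1}}^2\,x_{i_r}.
\end{equation}
Moreover,
\[
\Sigma:=\sum_{r\ge1}\ \sum_{\substack{i_1,\dots,i_r>k\\ \max_l i_l>K}}\ \prod_{l=1}^r cx_{i_l}^2\ \le\ c\sigma_K\sum_{r\ge1}r(c\sigma_k)^{r-1}\ \le\ 2c\sigma_K.
\]
Now sum \eqref{eq:trail}. The expected number of cycles avoiding $0$ is at most $\sum_{r\ge1}(c\sigma_k)^r\le2c\sigma_k$. The expected number of cycles through $0$ and a vertex above $K$ is at most $cx_0^2\Sigma$. The expected weight of $W$ is at most $x_0\Sigma$. The quantity in (A3) is the sum of $x_ix_j$ over ordered pairs connected in $H\setminus\{0\}$, so its mean is at most $\sigma_k\sum_{r\ge0}(c\sigma_k)^r\le2\sigma_k$. Markov's inequality takes care of (A1)--(A3).

For (A4), let $I_j=\{i>k:h_i>2^{-j}\}$ for $j\ge1$, so that $|I_j|\le16^j\Delta_k$. By \eqref{eq:trail} and Cauchy--Schwarz, the expected number of paths of $H\setminus\{0\}$ with both ends in $I_j$ and at least $j$ edges is at most
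\[
\Big(\sum_{i\in I_j}x_i\Big)^2\sum_{r\ge j}c^r\sigma_k^{r-1}\ \le\ |I_j|\sum_{r\ge j}(c\sigma_k)^r\ \le\ 2^{1-j}\Delta_k.
\]
So with probability at least $1-2\Delta_k$ there is no such path for any $j$. In that case every path of $H\setminus\{0\}$ contains at most $j$ vertices of $I_j$. The $(j+1)$-th largest value of $h_i$ along it is therefore at most $2^{-j}\wedge\Delta_k^{1/4}$, and this also holds for $j=0$. Summing over $j$ gives (A4).
\end{proof}

\subsection{Forests with shortcuts}

A \emph{forest with shortcuts} consists of a number $\theta\ge0$, a disjoint union $(F,d,\mu)$ of compact measured $\RR$-trees $T_1,T_2,\dots$, and, for each $i$, a finite list of $s_i$ pairs of points of $T_i$, called \emph{shortcuts}. We write
\[
F_k=T_1\cup\dots\cup T_k,\qquad x_i=\mu(T_i),\qquad h_i=(s_i+1)(\diam(T_i)+\theta).
\]
Empty trees are allowed, with $x_i=h_i=0$.

Given $(a,b)$, throw cuts and links on $F$ as in Definition~\ref{defi:CF}. Links and shortcuts are both called \emph{jumps}, shortcuts being born at time $0$. Almost surely no cut falls on an end of a jump. Each jump is \emph{alive} from its birth until a later death time, which may be random or infinite.

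A \emph{route} at time $t$ is a finite sequence of consecutive steps of two kinds. A step may cross a living jump, at cost $\theta$. Or it may follow an arc of $F$ containing no cut born by time $t$, at a cost equal to its length. Let $d_t(x,y)$ be the infimum of the costs of the routes from $x$ to $y$; this is a Borel function on $F^2$. Let $X(t)$ be $F$ minus the cuts born by time $t$, equipped with $d_t$ and $\mu$.

Erasing loops and merging consecutive arcs does not increase the cost. \emph{We therefore only consider routes that use no jump twice and have no two consecutive arcs.} The cost for such a route to cross $T_i$ without using a link, and then to leave it by a link, is at most $h_i$.

If $A_i$ denotes the set of ends of the shortcuts of $T_i$, then clearly
\begin{equation}\label{eq:local}
d(x,y)\wedge d(x,A_i)\ \le\ d_0(x,y)\ \le\ d(x,y)\qquad(x,y\in T_i).
\end{equation}

\begin{lemm}\label{lemm:rep}
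\begin{enumerate}[(i)]
\item Let $G$ be a graph on $[n]$ and $\theta=\theta_n$. Let $T_i$ be any spanning tree of its $i$-th component, with edges replaced by segments of length $\theta_n$, and let the other edges be the shortcuts. The death times and the $(a,b)$-dynamics $G(\cdot)$ can be constructed so that $L_{2,GHP}(G(t),X(t))\le8\theta_n$ for all $t$. Given the links, each jump dies by time $\tau$ with probability at most $b\theta_n\tau$.
\item Let $\theta=0$ and suppose that no jump dies. If the metric quotient of each $(T_i,d_0,\mu)$ is a measured $\RR$-graph $\calG_i$, then $X(\cdot)$ is a realization of $\CoalFrag_{a,b}(\bigsqcup_i\calG_i,\cdot)$, up to identifying points at distance zero.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The links between two distinct vertices arrive at rate $an^{-4/3}$; use them as the opening clock of that pair. The cuts on an edge of $F$ arrive at rate $b\theta_n$; use them as its closing clock. Give independent closing clocks to the other pairs. A jump dies at the first ring, after its birth, of the closing clock of its pair. Links from a vertex to itself never die. This gives the bound on deaths.

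An edge is present at time $t$ exactly when it is an uncut edge of $F$ or a living jump. So $d_t$, restricted to $[n]$, is the distance of $G(t)$. In a component of $X(t)$ of positive mass, all the mass is on the vertices and every point is within $\theta_n$ of a vertex. Lemma~\ref{lemm:L} concludes.

(ii) By \eqref{eq:local}, the quotient map $q$ is a bijective local isometry from $T_i\setminus A_i$ to $\calG_i\setminus q(A_i)$. As $A_i$ is finite, $q$ preserves lengths of arcs and the length measure. Hence it maps our cuts and links to those of Definition~\ref{defi:CF}.

A route without links projects to a cut-free path of the same length. Conversely, a cut-free path of $\calG_i$ contains an injective one with the same ends and no greater length. The latter meets $q(A_i)$ finitely often. Its portions between these visits lift to arcs of $T_i$, whose consecutive ends are joined by chains of shortcuts. Thus routes without links compute the distance $d'$ of Definition~\ref{defi:CF}, and allowing links is exactly the gluing step.
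\end{proof}

\section{Reduction to finite spaces}\label{sec:finite}

\subsection{The sketch of the process}

Fix a forest with shortcuts, a time horizon $\tau$, and integers $k\le K$. A jump is \emph{inner} if it is born by time $\tau$ and has both ends in $F_K$. Let $Z\subset F_K$ be a finite set containing the ends of all inner jumps. Let $\psi:F_K\to Z$ be a Borel map sending each tree into itself.

\begin{defi}
For $t\le\tau$, let $\hat d_t$ be the distance on $Z$ defined like $d_t$, but using only inner jumps and ignoring their deaths. The \emph{sketch} $\hat X(t)$ is the union of the components of $(Z,\hat d_t)$ that meet $F_k$. It is equipped with $\hat d_t$, and each of its points $z$ has mass $\mu(\psi^{-1}(z))$.
\end{defi}

Contract $F_k$ to a vertex $0$ of weight $x_0=\mu(F_k)$, and each $T_i$ with $i>k$ to a vertex $i$. The links born by time $\tau$ become the edges of a multigraph $H$, to which Lemma~\ref{lemm:paths} applies with any $c\ge a\tau$. The next statement is deterministic.

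\begin{prop}\label{prop:sketch}
Suppose that $H$ satisfies {\rm(A1)--(A4)}, and that:
\begin{enumerate}[{\rm(B1)}]
\item $d(x,\psi(x))\le\eps$ on $F_K$, and every arc of $F_K$ of length $\eps$ meets $Z$;
\item the set $B$ of $x\in F_K$ such that $[x,\psi(x)]$ contains a cut born by time $\tau$ has mass at most $\eps$;
\item no cut falls in $Z$, and no inner jump dies by time $\tau$.
\end{enumerate}
Then for every $t\le\tau$, the masses of $X(t)$ are square-summable, and each component of mass above $3\eps$ is covered by finitely many closed balls of radius $2\eps$. Whenever $X(t)\in\calN_2$,
\[
L_{2,GHP}(X(t),\hat X(t))\le32\eps.
\]
\end{prop}

\begin{proof}
Let $V$ be the set of vertices of $H$ joined to $0$ by a path with no vertex above $K$. The union of the corresponding trees is called the \emph{heart}. It lies in $F_K$, and it contains $F_k$ and $\hat X(t)$. Call a component of $X(t)$ \emph{main} if it meets $Z\cap F_k$.

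\smallskip\emph{Step 1: distances.} A route with both ends in the heart stays in the heart. Indeed, its links form a trail in $H$. If this trail left the connected set $V$ and came back, the edge by which it left would lie on a cycle. But by (A1) every cycle is contained in $V$.

Such a route therefore uses only inner jumps, and (B3) gives $d_t=\hat d_t$ between points of $Z$ in the heart. Consequently $C\mapsto\hat C:=C\cap\hat X(t)$ is a bijection from the main components to the components of $\hat X(t)$, and $\hat C$ is isometrically embedded in $C$.

\smallskip\emph{Step 2: every point $x$ of a main component $C$ is within $2\eps$ of $\hat C$.} Take a route from $x$ to $Z\cap F_k$, and let $y$ be its first point in $F_k$. By (A1), $H\setminus\{0\}$ has no cycle, so the trees crossed before $y$ form a path of $H\setminus\{0\}$. Thus $d_t(x,y)\le\eps$ by (A4).

After $y$ the route uses only inner jumps, by Step 1. So either $y\in Z$, or the route continues with an uncut arc from $y$ to a point of $Z$. By (B1), this arc meets $Z$ within distance $\eps$ of $y$. The point so found is in $C\cap Z\cap F_k\subset\hat C$.

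\smallskip\emph{Step 3: masses.} Let $N$ be the union of $B$ and of the trees indexed by $W$. By (A2) and (B2), $\mu(N)\le2\eps$. For $x\in F_K\setminus N$ we have $d_t(x,\psi(x))\le\eps$.

Let $x\notin N$ belong to a component $C$ of $X(t)$ that meets $F_k$. Its vertex in $H$ is connected to $0$ and is not in $W$, so $x$ is in the heart. Then $\psi(x)$ is in the heart and in $C$. By Step 1, a route from $\psi(x)$ to $F_k$ uses only inner jumps, so its first point in $F_k$ belongs to $Z$. Hence $C$ is main and $\psi(x)\in\hat C$. This has two consequences.

First, every main component satisfies
\begin{equation}\label{eq:cells}
C\setminus N=\psi^{-1}(\hat C)\setminus N.
\end{equation}
Second, a component which is not main either lies in $N$ or avoids $F_k$. In the latter case it lies within the trees of a single component of $H\setminus\{0\}$. By (A3), the masses of the components which are not main have $\ell^2$ norm at most $\sqrt{4\eps^2+\eps^2}\le3\eps$. Together with Step 2 and \eqref{eq:cells}, this proves the first two assertions.

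\smallskip\emph{Step 4: conclusion.} For a main component $C$, the set $R=\{(x,z)\in C\times\hat C:d_t(x,z)\le2\eps\}$ is a correspondence of distortion at most $4\eps$. Let $\pi$ be the image of $\mu|_{C\setminus N}$ under $x\mapsto(x,\psi(x))$. It is carried by $R$. By \eqref{eq:cells}, its marginals differ from the measures of $C$ and $\hat C$ by a total of
\[
\mu(C\cap N)+\mu(\psi^{-1}(\hat C)\cap N).
\]
This quantity also bounds $|\mass(C)-\mass(\hat C)|$, and its sum over $C$ is at most $4\eps$. Apply Lemma~\ref{lemm:L} with $\delta=4\eps$.
\end{proof}

\subsection{Convergence of spanning forests}

From now on assume (H1)--(H3). Choose any spanning forest $F^n$ of $G^n$, as in Lemma~\ref{lemm:rep}(i). Objects attached to it carry a superscript $n$.

\begin{lemm}\label{lemm:compact}
There are a subsequence and a forest with shortcuts $F^\infty$, with $\theta=0$, such that:
\begin{enumerate}[(i)]
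\item for each $i$, the trees $T^n_i$, $n\le\infty$, embed isometrically in one compact space, in which $T^n_i\to T^\infty_i$ in Hausdorff distance and their measures converge weakly; moreover $s^n_i=s^\infty_i$ for large $n$, and the ends of the shortcuts converge;
\item the metric quotient of $(T^\infty_i,d_0,\mu)$ is isomorphic to $\calG_i$;
\item $\sup_{n\le\infty}(\sigma^n_k+\Delta^n_k)\to0$ as $k\to\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider a tree $T$ with $s$ shortcuts. Let $P(d,r)$ be the largest number of points of $T$ at mutual $d$-distances at least $r$. In a set with mutual $d$-distances at least $2r$, at most $2s$ points are at distance less than $r$ from an end of a shortcut. By \eqref{eq:local}, the others are at mutual $d_0$-distances at least $r$. Hence
\begin{equation}\label{eq:packing}
P(d,2r)\le2s+P(d_0,r).
\end{equation}
For $r>\diam(T,d_0)$ the right side is $2s+1$, so $T$ has no arc of length $2r(2s+1)$. Thus
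\begin{equation}\label{eq:diam}
\diam(T,d)\le(4s+2)\diam(T,d_0).
\end{equation}

Fix $i$. Since $(T^n_i,d_0,\mu)$ is within $\theta_n$ of $G^n_i$, it converges to $\calG_i$. By \eqref{eq:packing}, \eqref{eq:diam} and (H3), the trees $(T^n_i,d)$ have bounded diameters and, at each scale, bounded covering numbers. By Gromov's compactness theorem \cite[Section 6]{G}, such a family embeds isometrically in one compact space. There we extract a subsequence along which $s^n_i$ is a constant $s$, and the sets, the measures and the ends of the shortcuts converge. A Hausdorff limit of compact $\RR$-trees is an $\RR$-tree \cite[Lemma 2.1]{EPW}. A diagonal extraction over $i$ gives (i).

For (ii), weak convergence gives couplings $\pi_n$ of the normalized measures under which the distance between the two coordinates tends to $0$ in probability. Let $R_n\subset T^n_i\times T^\infty_i$ be the set of pairs at distance at most $\rho_n$. If $\rho_n\to0$ slowly enough, then $R_n$ is a correspondence, it pairs the ends of the shortcuts, and $\pi_n(R_n^c)\to0$. Now $d_0(x,y)$ is a minimum over ordered lists of distinct oriented shortcuts. Each list costs at most $s$ jumps, plus at most $s+1$ distances between $x$, $y$ and ends of shortcuts. So the distortion of $R_n$ for $d_0$ is at most $2(s+1)\rho_n+s\theta_n$. As the total masses converge, $(T^n_i,d_0,\mu)\to(T^\infty_i,d_0,\mu)$ for $d_{GHP}$. Uniqueness of the limit gives (ii).

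For (iii), \eqref{eq:diam} and (H3) bound $h^n_i$ by a constant times $\diam(G^n_i)+\theta_n$. The sum of $\theta_n^4$ over the non-empty trees of index $i>k$ is at most $n^{-1/3}\mathbf 1_{n>k}\le k^{-1/3}$. So (H2) gives the claim for finite $n$. For $n=\infty$, use \eqref{eq:diam}, (ii) and Fatou's lemma.
\end{proof}

In the rest of this section we work along this subsequence and in these embeddings. Note that \emph{arcs converge}. Indeed, let $u^n\to u$ and $v^n\to v$, and let $z^n$ be the point at fraction $\alpha_n\to\alpha$ of $[u^n,v^n]$. Any limit point $z$ of $(z^n)$ lies in the limit tree and satisfies $d(u,z)=\alpha d(u,v)$ and $d(z,v)=(1-\alpha)d(u,v)$. So $z$ is the point at fraction $\alpha$ of $[u,v]$.

\begin{lemm}\label{lemm:net}
Fix $K$ and $\eta>0$. For $n$ large and for $n=\infty$, there are points $y^n_j\in F^n_K$ and a Borel partition $(U^n_j)$ of $F^n_K$, indexed by a fixed finite set and with empty cells allowed, such that:
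\begin{enumerate}[(i)]
\item $U^n_j$ lies within distance $\eta$ of $y^n_j$, and every arc of $F^n_K$ of length $\eta$ contains some $y^n_j$;
\item $y^n_j\to y^\infty_j$ and $\mu^n(U^n_j)\to\mu^\infty(U^\infty_j)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We treat each tree separately. Cover $T^\infty_i$ by finitely many open balls of the ambient space, with centres $y^\infty_j\in T^\infty_i$, radii below $\eta/4$, and $\mu^\infty$-null boundaries. For large $n$ they cover $T^n_i$. Let $U^n_j$ be the part of $T^n_i$ lying in the $j$-th ball and in no earlier one. The masses of these cells converge by the portmanteau theorem. Choose $y^n_j\in T^n_i$ tending to $y^\infty_j$; for large $n$, the cell $U^n_j$ is within $\eta/3$ of $y^n_j$.

Now divide each arc $[y^n_j,y^n_{j'}]$ into a fixed number of equal parts, all shorter than $\eta/3$. Add the division points to the family, with empty cells. They converge because arcs do. Given an arc $[u,v]$ of length $\eta$, take centres $y,y'$ within $\eta/3$ of $u,v$. Since $[u,v]\subset[u,y]\cup[y,y']\cup[y',v]$, it shares with $[y,y']$ an arc of length at least $\eta/3$. So it contains a division point.
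\end{proof}

\subsection{Convergence of the sketches}

Fix $\tau$, $k\le K$ and $\eta$. Use the rates $(a_n,b_n)$ on $F^n$, where $(a_\infty,b_\infty)=(a,b)$. Let $Z^n$ consist of the points $y^n_j$ and the ends of the inner jumps, and let $\psi^n=y^n_j$ on $U^n_j$. This defines sketches $\hat X^n$. Since $Z^n$ is independent of the cuts, almost surely no cut falls in it.

\begin{prop}\label{prop:finite}
The sketches are right-continuous step functions of time. They can be coupled so that $\sup_{t\le\tau}L_{2,GHP}(\hat X^n(t),\hat X^\infty(t))\to0$ in probability.
\end{prop}

\begin{proof}
The number of inner links is Poisson with a convergent mean. Their birth times are independent and uniform, and their ends are independent with weakly convergent laws. We may thus couple them so that, almost surely, their number and birth times agree with those of the limit for large $n$, and their ends converge. Condition on these links. Then $Z^n$ is a convergent family of points with a fixed finite set of labels. Several labels may denote the same point, which does not affect the sketch as an element of $\calN_2$.

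A \emph{split} is a partition $S$ of the labels of one tree into two non-empty sets. Each set spans a subtree. The \emph{bridge} of $S$ is the open arc between these two subtrees, and is empty if they meet. Its length $l^n_S$ is the distance between the subtrees. Since arcs converge, $l^n_S\to l^\infty_S$.

Removing a point of the bridge of $S$ separates the labels exactly according to $S$, so distinct bridges are disjoint. Conversely, consider a point of the subtree spanned by all the labels of a tree. Unless it is one of the finitely many labelled points or branch points of that subtree, it separates the labels into exactly two sets, and it lies on their bridge. So, up to finitely many points, the arc between two labels is the union of the bridges of the splits that separate them.

Let $\zeta^n_S$ be the time of the first cut on the bridge of $S$. These times are independent and exponential, with rates $b_nl^n_S\to bl^\infty_S$; rate zero means an infinite time. Hence the vector $(\zeta^n_S\wedge(\tau+1))_S$ converges in total variation. Couple it so that it equals its limit with probability tending to one.

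Finally, $\hat d^n_t$ is the shortest-path distance in a finite weighted graph on the labels. This graph has an edge of length $\theta$ for each inner jump born by time $t$. It has an edge of length $d(z,z')$ between two labels $z,z'$ of the same tree if $\zeta^n_S>t$ for every split $S$ separating them. This proves the first assertion. When the coupling succeeds, the graphs for $n$ and for $\infty$ are the same at all times $t\le\tau$, while their edge lengths and vertex masses converge. Lemma~\ref{lemm:L} gives the second assertion.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{theo:general}}

Every subsequence satisfies the hypotheses, and the claimed limit does not depend on the subsequence. So it suffices to work along the one given by Lemma~\ref{lemm:compact}. By Lemma~\ref{lemm:rep}, $X^n(\cdot)$ is uniformly within $8\theta_n$ of $G^n(\cdot)$, and $X^\infty(\cdot)$, with no deaths, is $\CoalFrag_{a,b}(\calG,\cdot)$.

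\medskip\noindent\emph{Choice of the parameters.} Fix $\tau,\eps>0$ and let $c=\tau\sup_{n\le\infty}a_n$. We make three successive choices, each uniform in $n\le\infty$.
\begin{itemize}
\item By Lemma~\ref{lemm:compact}(iii), choose $k$ so that the hypotheses of Lemma~\ref{lemm:paths} hold and the first two terms of \eqref{eq:error} sum to at most $\eps/2$.
\item As $x^n_0=\mu^n(F^n_k)$ is bounded, choose $K\ge k$ so that the last term of \eqref{eq:error} is at most $\eps/2$.
\item Choose $\eta\le\eps$ so that $b_n\tau\eta\,\mu^n(F^n_K)\le\eps^2$.
\end{itemize}
Consider the sketches of Proposition~\ref{prop:finite}. Conditions (A1)--(A4) fail with probability at most $\eps$. Condition (B1) holds by Lemma~\ref{lemm:net}. Each $x\in F^n_K$ belongs to $B$ with probability at most $b_n\tau\eta$, so (B2) fails with probability at most $\eps$, by Fubini's theorem and Markov's inequality. The expected number of inner jumps is bounded, so (B3) fails with probability $O(\theta_n)$, and with probability zero if $n=\infty$.

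Thus the hypotheses of Proposition~\ref{prop:sketch} hold with probability at least $1-2\eps-o(1)$ for finite $n$, and at least $1-2\eps$ for $n=\infty$.

\medskip\noindent\emph{Proof of (i).} Take $n=\infty$ and $\eps=2^{-j}$. By the Borel--Cantelli lemma, almost surely Proposition~\ref{prop:sketch} applies for all large $j$. So, simultaneously for all $t\le\tau$, the masses of $X^\infty(t)$ are square-summable and its components of positive mass are totally bounded. That is, $X^\infty(t)\in\calN_2$. Moreover $X^\infty$ is a uniform limit of sketches on $[0,\tau]$, so it is measurable, and right-continuous on $[0,\tau)$.

Define $X^\infty(t-)$ and $\hat X^\infty(t-)$ using the cuts and links born strictly before $t$. The proof of Proposition~\ref{prop:sketch} applies to them unchanged. Since $\hat X^\infty(s)=\hat X^\infty(t-)$ for $s<t$ close to $t$, we get
\[
\limsup_{s\uparrow t}L_{2,GHP}(X^\infty(s),X^\infty(t-))\le64\cdot2^{-j}
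\]
for all large $j$. So left limits exist. As $\tau$ is arbitrary, (i) follows.

\medskip\noindent\emph{Proof of (ii).} Use the Skorokhod metric of \cite[Section 3.5]{EK}, which is at most $e^{-\tau}$ plus the uniform distance on $[0,\tau]$. Extend the sketches to be constant after $\tau$. Let $\Phi$ be a $1$-Lipschitz function on the path space with $|\Phi|\le1$. By Proposition~\ref{prop:sketch},
\begin{align*}
|\EE\Phi(G^n)-\EE\Phi(\hat X^n)|&\le36\eps+e^{-\tau}+o(1),\\
|\EE\Phi(X^\infty)-\EE\Phi(\hat X^\infty)|&\le36\eps+e^{-\tau}.
\end{align*}
By Proposition~\ref{prop:finite}, $\EE\Phi(\hat X^n)\to\EE\Phi(\hat X^\infty)$. Letting $n\to\infty$, then $\eps\to0$ and $\tau\to\infty$, gives $\EE\Phi(G^n)\to\EE\Phi(X^\infty)$. This proves (ii).

\medskip\noindent\emph{Proof of (iii).} There are now no links. Call \emph{piece} a class of points of the forest joined by uncut arcs. Mark each component of $X^n(t)$, for $n\le\infty$, by
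\[
\#\{\text{living shortcuts in it}\}-\#\{\text{pieces that meet it}\}+1.
\]
For finite $n$ and positive mass, this is the surplus of the corresponding component of $G^n(t)$. It is also the surplus for $n=\infty$. Indeed, identifying two distinct points either merges two components, adding their surpluses, or raises the surplus of a component by one. Since $s^\infty_i=\lim_n s^n_i=\surplus(\calG_i)$, no shortcut of $T^\infty_i$ joins two points already identified by the other shortcuts. This remains true after cutting, which gives the formula.

Mark the components of the sketches by the same formula, ignoring deaths. Every piece of a main component contains a point of $Z$. So $C$ and $\hat C$ have equal marks in Proposition~\ref{prop:sketch}. In Proposition~\ref{prop:finite}, the marks are determined by the finite graph on the labels, so they agree when the coupling succeeds. Every application of Lemma~\ref{lemm:L} above therefore matches components with equal marks, and the proofs of (i) and (ii) hold for $L^{surplus}_{2,GHP}$.\qed

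\subsection{Application to Erd\H{o}s--R\'enyi random graphs: proof of Theorem~\ref{theo:ER}}

By Theorem~\ref{theo:static}, every subsequence has a further subsequence along which the maximal surplus converges in distribution, jointly with the convergences of Theorem~\ref{theo:static}(i). By Skorokhod's representation theorem, we may assume that all these convergences are almost sure.

Then (H1) and (H3) hold almost surely, and each surplus converges. Also (H2) holds, because the masses converge in $\ell^2$ and the diameters converge in $\ell^4$. Conditionally on the initial graphs, apply Theorem~\ref{theo:general} with
\[
(a_n,b_n)=\big(np(\lambda,n),\,1-p(\lambda,n)\big)\to(1,1),
\]
then with $(1,0)$, and then with $(0,1)$. Dominated convergence removes the conditioning.\qed

\section{Perspectives}

The exponent $4$ in (H2) was chosen to match Theorem~\ref{theo:static}. Any finite exponent $q\ge4$ works, on replacing $16$ and $32$ in Lemma~\ref{lemm:paths} by $2^q$ and $2^{q+1}$.

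In \cite{R}, the main obstacle to treating other random graphs is a hypothesis on the diameters created when small components coalesce with each other. Property (A4) derives such a bound from summability of the initial masses and diameters. For the dynamics considered here, other initial graphs with the same scaling therefore require only estimates at time zero. Dynamics that preserve extra structure, such as a degree sequence, would also need a comparison between their new edges and Poisson links.

\begin{thebibliography}{99}
\bibitem{ADH} R. Abraham, J.-F. Delmas and P. Hoscheit. A note on the Gromov--Hausdorff--Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.} 18 (2013), no. 14.
\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields} 152 (2012), 367--406.
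\bibitem{ABGM} L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont. The scaling limit of the minimum spanning tree of the complete graph. \emph{Ann. Probab.} 45 (2017), 3075--3144.
\bibitem{A} D. Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25 (1997), 812--854.
\bibitem{AP} D. Aldous and J. Pitman. The standard additive coalescent. \emph{Ann. Probab.} 26 (1998), 1703--1726.
\bibitem{BBSW} S. Bhamidi, N. Broutin, S. Sen and X. Wang. Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph. arXiv:1411.3417.
\bibitem{BBW} S. Bhamidi, A. Budhiraja and X. Wang. The augmented multiplicative coalescent and critical dynamic random graph models. arXiv:1212.5493.
\bibitem{BM} N. Broutin and J.-F. Marckert. Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree. arXiv:2307.12260.
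\bibitem{B} P. Buneman. The recovery of trees from measures of dissimilarity. In \emph{Mathematics in the Archaeological and Historical Sciences}, Edinburgh University Press, 1971, 387--395.
\bibitem{CL} J. Corujo and V. Limic. The standard augmented multiplicative coalescent revisited. arXiv:2304.07545.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{EPW} S. N. Evans, J. Pitman and A. Winter. Rayleigh processes, real trees, and root growth with re-grafting. \emph{Probab. Theory Related Fields} 134 (2006), 81--126.
\bibitem{F} N. Frilet. \emph{Metric coalescence of homogeneous and inhomogeneous random graphs}. PhD thesis, Universit\'e Grenoble Alpes.
\bibitem{G} M. Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53 (1981), 53--78.
\bibitem{LP} E. Lubetzky and Y. Peled. Noise sensitivity of critical random graphs. arXiv:2009.01707.
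\bibitem{LPW} T. {\L}uczak, B. Pittel and J. C. Wierman. The structure of a random graph at the point of the phase transition. \emph{Trans. Amer. Math. Soc.} 341 (1994), 721--748.
\bibitem{Ra} B. R\'ath. Feller property of the multiplicative coalescent with linear deletion. arXiv:1610.00021.
\bibitem{RS} M. I. Roberts and B. \c{S}eng\"ul. Exceptional times of the critical dynamical Erd\H{o}s--R\'enyi graph. arXiv:1610.06000.
\bibitem{R} R. Rossignol. Scaling limit of dynamical percolation on critical Erd\H{o}s--R\'enyi random graphs. \emph{Ann. Probab.} 49 (2021), 322--399. arXiv:1710.09101.
\end{thebibliography}

\end{document}
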